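# Logarithms and sectorial projections of elliptic boundary problems via Hardy's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaarde and Grubb showed that the logarithm and the sectorial projections of a parameter-elliptic boundary problem are sums of a truncated pseudodifferential operator and a generalized singular Green operator, the latter being $L_p$-bounded when the problem is differential. We give a short proof. The decompositions and the boundedness follow from one weighted $L_2$-estimate, obtained from the equation by a cutoff and Hardy's inequality. The argument also gives $L_p$-boundedness for pseudodifferential problems. The symbol estimates then follow by integration along a ray.

## 1. Introduction

This note gives a simpler proof of the main result of Gaarde and Grubb [GG], the description of logarithms and sectorial projections for elliptic boundary problems. We begin with what is known on a closed manifold.

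Let $P$ be a classical elliptic pseudodifferential operator ($\psi$do) of order $m>0$ with a spectral cut at the angle $\theta$. By Seeley [S1] and Okikiolu [O], $\log_\theta P$ is a $\psi$do with a logarithmic symbol. Two cuts define a sectorial projection $\Pi_{\theta,\varphi}(P)$, a notion going back to Burak [Bu]. It is a classical $\psi$do of order $0$. Grubb [G3] deduced this from the logarithms, and Lee and Ponge [LP] have given a direct treatment on noncommutative tori.

For a realization $B=(P+G)_T$ on a manifold $X$ with boundary, the result of [GG, Theorems 2.2, 2.4, 2.6, 4.5, 4.6] is that
$$\log_\theta B=(\log_\theta P)_++G^{\log_\theta},\tag{1.1}$$
$$\Pi_{\theta,\varphi}(B)=\tfrac i{2\pi}(\log_\theta B-\log_\varphi B)=\Pi_{\theta,\varphi}(P)_++G_{\theta,\varphi}.\tag{1.2}$$
Here $G^{\log_\theta}$ and $G_{\theta,\varphi}$ map $L_2$ to $H^{-\varepsilon}$ and satisfy a specified part of the singular Green estimates. For differential problems they are bounded in $L_p$, $1<p<\infty$.

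Both operators are integrals of $G_\lambda=(B-\lambda)^{-1}-((P-\lambda)^{-1})_+$ along rays. The difficulty is that $\|G_\lambda\|$ is of size $|\lambda|^{-1}$, which is not integrable. Resolvent bounds alone cannot overcome this, by a counterexample of McIntosh and Yagi [MY]. In [GG], convergence in $H^{-\varepsilon}$ is obtained from the composition rules of the calculus. The $L_p$-bound is obtained by applying Seeley's argument for imaginary powers [S3] to a local symbol expansion, using Mihlin's theorem, the Hilbert transform and a separate remainder estimate.

We replace both steps by the inequality
$$\|W_\lambda G_\lambda\|_{L_2\to L_2}+\|W_\lambda G_\lambda^*\|_{L_2\to L_2}\le C|\lambda|^{-1},\qquad W_\lambda=\max\{\mu\varrho,(\mu\varrho)^{-1}\}^{1/4},\tag{1.3}$$
where $\mu=|\lambda|^{1/m}$ and $\varrho$ is comparable to the distance to the boundary. It says that $G_\lambda$ is concentrated in the layer $\varrho\approx1/\mu$. A given point lies in this layer only for a bounded range of $\log\mu$, and this removes the divergence.

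Section 2 proves (1.3) and deduces (1.1) with the $L_p$-bound, for pseudodifferential as well as differential problems. No symbols enter there. The only input depending on $\lambda$ is the usual norm bound for the resolvent, needed in $L_q$ when $p\ne2$. Section 3 gives the symbol estimates. It starts from the same published description of the resolvent symbol as [GG] and shortens the integration done there. Section 4 deduces (1.2). We do not discuss the residue formulas of [GG, Section 3].

Several ingredients have precedents. Killip, Visan and Zhang [KVZ] compare the Dirichlet and free Laplacians by means of Hardy's inequality and heat kernel bounds. Estimates of the form (2.8) below are the weak quadratic estimates of [CDMY], and for differential problems they are closely related to Duong's $H_\infty$-calculus [D]. The Fourier representation of a commutator in Lemma 2.1 is a standard device. The contour identities are those of [GG].

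## 2. The boundary term of the logarithm

The hypotheses are those of [GG]. The compact $n$-dimensional manifold $X$, with boundary $X'$, lies in a closed manifold $\widetilde X$ of the same dimension. Operators act in a hermitian vector bundle, which we omit from the notation. We consider a system $\{P_++G,T\}$ in the Boutet de Monvel calculus [B], [G1], where:

- $P$ is a classical $\psi$do on $\widetilde X$ of integer order $m>0$ with the transmission property, and $P_+=r^+Pe^+$, with $e^+$ extension by zero and $r^+$ restriction to the interior of $X$;
- $G$ is a singular Green operator (s.g.o.) of order and class $m$;
- $T=\{T_0,\dots,T_{m-1}\}$ is a system of trace operators, $T_k$ of order $k$.

The realization $B$ is $P_++G$ on $\{u\in H^m(X)\mid Tu=0\}$. The problem is *differential* if $P$ and $T$ are differential and $G=0$.

We assume that $\theta$ is a *spectral cut*: on the ray $e^{i\theta}\mathbb R_+$, the operator $P-\lambda$ and the system $\{P_++G-\lambda,T\}$ are parameter-elliptic [G1, Def. 3.3.1], and neither $P$ nor $B$ has an eigenvalue. Put
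$$R_\lambda=(B-\lambda)^{-1},\qquad Q_\lambda=(P-\lambda)^{-1},\qquad G_\lambda=R_\lambda-Q_{\lambda,+},\qquad \mu=|\lambda|^{1/m}.$$
Choose $r_0>0$ so that $P$ and $B$ have no eigenvalues in $0<|\lambda|\le r_0$. Let $\ell_\theta=e^{i\theta}[r_0,\infty[$, oriented outwards, and let $c_0$ be the circle $|\lambda|=r_0$, oriented clockwise. The loop $\mathcal C_\theta$ comes in along $\ell_\theta$, follows $c_0$ and leaves along $\ell_\theta$, while $\arg\lambda$ decreases from $\theta$ to $\theta-2\pi$. With this branch one defines
$$\log_\theta B=\lim_{s\searrow0}\tfrac i{2\pi}\int_{\mathcal C_\theta}\lambda^{-s}\log_\theta\lambda\;R_\lambda\,d\lambda,\tag{2.1}$$
and likewise $\log_\theta P$.

Fix a real $\varrho\in C^\infty(\widetilde X)$ that is a normal coordinate near $X'$ and is positive exactly on the interior of $X$. We write $\|\cdot\|_s$ for the $H^s$-norm and $\|\cdot\|_{0,s}$ for the operator norm from $L_2$ to $H^s$. Constants implied by $\lesssim$ are independent of $\lambda$. We use four standard facts.

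**(a) Green operators and adjoints** [G1, Chs. 1–2]. An s.g.o. of order $d$ and class $m$ is continuous from $H^s$ to $H^{s-d}$ for $s>m-\frac12$. Left multiplication by $\varrho$ lowers its order by $1$. The adjoint $B^*$ acts as $(P^*)_++\widetilde G$ on a subspace of $H^m(X)$, where $\widetilde G$ is an s.g.o. of order and class $m$ [G1, Sects. 1.5–1.6].

**(b) Resolvent bounds.** On $\mathcal C_\theta$, the operators $R_\lambda$ and $Q_\lambda$ are $O(|\lambda|^{-1})$ in $L_q$ for $1<q<\infty$. See [G1, Sect. 3.3] for $q=2$ and [GK], [G2] in general; for differential problems this goes back to Agmon [A]. The domains of $B,B^*,P,P^*$ lie in $H^m$, so the closed graph theorem and interpolation give
$$\|S\|_{0,s}\lesssim\mu^{s-m}\quad\text{for }0\le s\le m,\quad S\in\{R_\lambda,R_\lambda^*,Q_\lambda,Q_\lambda^*\}.\tag{2.2}$$

**(c) Hardy's inequality** [LM, Ch. 1, Sect. 11]. One has $\|\varrho^{-s}v\|_0\lesssim\|v\|_s$ for $v\in H^s(X)$ if $0<s<\frac12$. The same holds for $\frac12<s<1$ if $v|_{X'}=0$.

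**(d) The Riesz–Thorin theorem with weights** [St, Theorem 2]. Suppose that a linear operator satisfies $\|v_jSf\|_{L_{p_j}}\le M\|w_jf\|_{L_{p_j}}$ for $j=0,1$, with positive weights. Then for $0<t<1$ it satisfies the same inequality with the weights $v_0^{1-t}v_1^t$, $w_0^{1-t}w_1^t$ and the exponent given by $\frac1p=\frac{1-t}{p_0}+\frac t{p_1}$.

Choose $\omega\in C^\infty(\mathbb R)$ with $\omega\ge0$, $\omega(t)=0$ for $t\le\frac12$ and $\omega(t)=t^{1/4}$ for $t\ge1$. The cutoff $\omega_\lambda=\omega(\mu\varrho)$ is smooth and supported in the interior of $X$. On $X$,
$$\omega_\lambda\lesssim(\mu\varrho)^{1/4},\qquad W_\lambda\le\omega_\lambda+(\mu\varrho)^{-1/4}.\tag{2.3}$$

**Lemma 2.1.** *On $\mathcal C_\theta$ one has $\|Q_\lambda[P,\omega_\lambda]\|_{0,0}\lesssim1$.*

*Proof.* By taking adjoints in (2.2), we have $\|Q_\lambda A\|_{0,0}\lesssim\mu^{-k}$ for each $\psi$do $A$ of order $m-k$, $0\le k\le m$. If $P$ is differential, the lemma now follows from Leibniz' rule, since the derivatives of $\omega_\lambda$ of order $k\ge1$ are $O(\mu^k)$.

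In general, let $P_0=P$ and $P_{k+1}=i[\varrho,P_k]$, so that $P_k$ has order $m-k$. The $k$'th derivative of $t\mapsto e^{it\varrho}Pe^{-it\varrho}$ is $e^{it\varrho}P_ke^{-it\varrho}$, and $P_m$ is bounded in $L_2$. Taylor's formula therefore gives
$$[e^{it\varrho},P]=\Big(\sum_{0<k<m}\frac{t^k}{k!}P_k+Z_t\Big)e^{it\varrho},\qquad\|Z_t\|_{0,0}\lesssim|t|^m.$$
Hence $\|Q_\lambda[P,e^{i\tau\mu\varrho}]\|_{0,0}\lesssim|\tau|+|\tau|^m$ for real $\tau$.

The function $\omega'$ and all its derivatives lie in $L_2(\mathbb R)$. By Cauchy–Schwarz, its Fourier transform $h$ satisfies $\int|h(\tau)|(1+|\tau|)^k\,d\tau<\infty$ for every $k$. The lemma follows by inserting
$$\omega_\lambda=\frac1{2\pi}\int h(\tau)\,\frac{e^{i\tau\mu\varrho}-1}{i\tau}\,d\tau.\qquad\square$$

**Lemma 2.2.** *The estimate (1.3) holds on $\mathcal C_\theta$.*

*Proof.* Let $\|f\|_0=1$, and set
$$u=R_\lambda f,\qquad v=e^+u-Q_\lambda e^+f.$$
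Then $r^+v=G_\lambda f$ and $\|v\|_0\lesssim|\lambda|^{-1}$. We treat the two terms bounding $W_\lambda$ in (2.3) in turn. By (c) and (2.2),
$$\|(\mu\varrho)^{-1/4}G_\lambda f\|_0\lesssim\mu^{-1/4}\|G_\lambda f\|_{1/4}\lesssim|\lambda|^{-1}.$$

In the interior of $X$ we have $(P-\lambda)v=(P_+-\lambda)u-f=-Gu$. Multiply this by $\omega_\lambda$ and apply $Q_\lambda$, which inverts $P-\lambda$ on distributions on $\widetilde X$. We obtain
$$\omega_\lambda v=Q_\lambda[P,\omega_\lambda]v-Q_\lambda e^+\omega_\lambda Gu.\tag{2.4}$$
The first term is $O(|\lambda|^{-1})$ by Lemma 2.1. The second is absent for differential problems. In general, $\varrho Gu$ vanishes on $X'$ when $u$ is smooth, so (c) and (a) give
$$\|\varrho^{1/4}Gu\|_0\lesssim\|\varrho Gu\|_{3/4}\lesssim\|u\|_{m-1/4}.\tag{2.5}$$
This extends to $u\in H^m$ by density. Thus $\|\omega_\lambda Gu\|_0\lesssim\mu^{1/4}\|u\|_{m-1/4}\lesssim1$, and the second term of (2.4) is also $O(|\lambda|^{-1})$.

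We have used only (2.2) and the equation $(P_++G-\lambda)u=f$. By (a), the same proof applies to $G_\lambda^*=R_\lambda^*-(Q_\lambda^*)_+$. $\square$

**Theorem 2.3.** *For every $\varepsilon>0$, the limit (2.1) exists in the operator norm from $L_2(X)$ to $H^{-\varepsilon}(X)$. The decomposition (1.1) holds, with both terms bounded between these spaces, and*
$$G^{\log_\theta}=\tfrac i{2\pi}\int_{\mathcal C_\theta}\log_\theta\lambda\;G_\lambda\,d\lambda=\int_{\ell_\theta}G_\lambda\,d\lambda+\tfrac i{2\pi}\int_{c_0}\log_\theta\lambda\;G_\lambda\,d\lambda.\tag{2.6}$$
*Moreover, $G^{\log_\theta}$ is bounded in $L_p(X)$ for $1<p<\infty$.*

*Proof.* We may take $\varepsilon\le\frac14$. The dual of (c) and Lemma 2.2 give
$$\|G_\lambda\|_{0,-\varepsilon}\lesssim\|\varrho^\varepsilon G_\lambda\|_{0,0}\le\mu^{-\varepsilon}\|W_\lambda G_\lambda\|_{0,0}\lesssim|\lambda|^{-1-\varepsilon/m}.$$
By (2.2), the same bound holds for $Q_\lambda+\lambda^{-1}=\lambda^{-1}PQ_\lambda$. It therefore holds for
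$$R_\lambda+\lambda^{-1}=(Q_\lambda+\lambda^{-1})_++G_\lambda.\tag{2.7}$$
Since $\int_{\mathcal C_\theta}\lambda^{-s-1}\log_\theta\lambda\,d\lambda=0$ for $s>0$, we may add $\lambda^{-1}$ to the resolvent in (2.1), for both $B$ and $P$. Dominated convergence then allows us to put $s=0$. This proves (1.1) and the first formula in (2.6). The second follows because $\log_\theta\lambda$ drops by $2\pi i$ between the two passages along $\ell_\theta$.

For the last assertion, note that the integral over $c_0$ is bounded in $L_p$ by (b). It thus suffices to show, for smooth $f$ and $g$, that
$$\int_{\ell_\theta}|(G_\lambda f,g)|\,|d\lambda|\lesssim\|f\|_{L_p}\|g\|_{L_{p'}}.\tag{2.8}$$
Lemma 2.2, duality and (b) provide three estimates for $S=\lambda G_\lambda$:
$$\|W_\lambda Sf\|_{L_2}\lesssim\|f\|_{L_2},\qquad\|Sf\|_{L_2}\lesssim\|W_\lambda^{-1}f\|_{L_2},\qquad\|Sf\|_{L_q}\lesssim\|f\|_{L_q}.$$
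Apply (d) to the first two with $t=\frac12$. If $p\neq2$, apply it again to the result and the third, choosing $q$ so that $p$ lies strictly between $2$ and $q$. We get
$$\|W_\lambda^\sigma Sf\|_{L_p}\lesssim\|W_\lambda^{-\sigma}f\|_{L_p}\quad\text{for some }\sigma>0.$$
The left side of (2.8) is therefore at most a constant times
$$\int_0^\infty\|W_\lambda^{-\sigma}f\|_{L_p}\,\|W_\lambda^{-\sigma}g\|_{L_{p'}}\,\frac{d\mu}\mu.$$
At every interior point of $X$, the substitution $t=\mu\varrho$ shows that $\int_0^\infty W_\lambda^{-\sigma p}\,d\mu/\mu=8/(\sigma p)$. Hence
$$\int_0^\infty\|W_\lambda^{-\sigma}f\|_{L_p}^p\,\frac{d\mu}\mu=\frac8{\sigma p}\,\|f\|_{L_p}^p,$$
and similarly for $g$ and $p'$. Hölder's inequality now gives (2.8). $\square$

## 3. Symbol-kernels

We first absorb the circle in (2.6) into the ray. The polar part of $G_\lambda$ at $0$ has coefficients with smooth kernels, because the root vectors of $B,B^*,P,P^*$ are smooth. Let $G^0_\lambda$ be $G_\lambda$ minus this polar part for $|\lambda|<r_0$, and let $G^0_\lambda=G_\lambda$ on $\ell_\theta$. Contracting $c_0$ onto the cut for the holomorphic part, we find
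$$G^{\log_\theta}=\int_0^{e^{i\theta}\infty}G^0_\lambda\,d\lambda+\text{an operator with smooth kernel}.\tag{3.1}$$

We now work in a boundary chart, with the operators composed on both sides with cutoff functions. A symbol-kernel $\tilde g$ defines the operator
$$\operatorname{OPG}(\tilde g)u(x)=(2\pi)^{1-n}\int_{\mathbb R^{n-1}}\int_0^\infty e^{ix'\cdot\xi'}\tilde g(x',x_n,y_n,\xi')\,\hat u(\xi',y_n)\,dy_n\,d\xi',$$
where $\hat u$ is the tangential Fourier transform. Below, $\|\cdot\|$ is the $L_2$-norm in $(x_n,y_n)\in\mathbb R_+\times\mathbb R_+$, and
$$\mathcal D=D_{x'}^\beta D_{\xi'}^\alpha\,x_n^kD_{x_n}^{k'}\,y_n^lD_{y_n}^{l'},\qquad\langle\xi'\rangle=(1+|\xi'|^2)^{1/2},\qquad\kappa=\langle\xi'\rangle+\mu,$$
$$a=k-k'+l-l'+|\alpha|+j,\qquad b=\max\{k'-k,0\}+\max\{l'-l,0\}.$$
Let $\nu\ge\frac12$ be the regularity of the system in the sense of [G1]. For differential problems, $\nu$ may be taken arbitrarily large.

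The resolvent construction [G1, Theorems 3.3.2 and 3.3.9] gives $G^0_\lambda=\operatorname{OPG}(\tilde g)$ with $\tilde g\sim\sum_{j\ge0}\tilde g_{-m-j}$, where
$$\tilde g_{-m-j}(x',\tfrac{x_n}t,\tfrac{y_n}t,t\xi',t^m\lambda)=t^{1-m-j}\tilde g_{-m-j}(x',x_n,y_n,\xi',\lambda)\quad\text{for }t,|\xi'|\ge1,\tag{3.2}$$
and, for all indices,
$$\Big\|\mathcal D\Big(\tilde g-\sum_{i<j}\tilde g_{-m-i}\Big)\Big\|\lesssim\kappa^{-m}\big(\kappa^{-a}+\langle\xi'\rangle^{\nu-a-b}\kappa^{b-\nu}\big).\tag{3.3}$$
(The construction yields a parametrix on the whole closed ray, equal to the resolvent for large $|\lambda|$. For bounded $\lambda$, its singular Green part differs from $G^0_\lambda$ by a bounded family of operators with smooth kernels, which does not affect (3.3).)

For differential problems one also has Seeley's estimates [S2, (29)]: with some $c>0$, and for $|\xi'|$ bounded away from $0$,
$$|\mathcal D\tilde g_{-m-j}|\lesssim\kappa^{1-m-a}e^{-c\kappa(x_n+y_n)}.\tag{3.4}$$

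**Theorem 3.1.** *In a boundary chart, $G^{\log_\theta}=\operatorname{OPG}(\tilde g^{\log})$. The functions*
$$\tilde g^{\log}_{-j}=\int_0^{e^{i\theta}\infty}\tilde g_{-m-j}\,d\lambda,\qquad j\ge0,$$
*form an asymptotic expansion of $\tilde g^{\log}$ with the following properties.*

1. *For $t,|\xi'|\ge1$, one has $\tilde g^{\log}_{-j}(x',\frac{x_n}t,\frac{y_n}t,t\xi')=t^{1-j}\tilde g^{\log}_{-j}(x',x_n,y_n,\xi')$.*

2. *If $a>0$ and $b<\nu$, then*
$$\Big\|\mathcal D\Big(\tilde g^{\log}-\sum_{i<j}\tilde g^{\log}_{-i}\Big)\Big\|+\|\mathcal D\tilde g^{\log}_{-j}\|\lesssim\langle\xi'\rangle^{-a}.$$

3. *Let $\zeta$ be smooth, equal to $0$ near $0$ and to $1$ near $\infty$. After multiplication by $\zeta(x_n)\zeta(y_n)$, the symbol-kernels in 2 satisfy the estimate for all indices, with any power of $\langle\xi'\rangle^{-1}$ on the right.*

4. *For differential problems, if $a\ge0$ and $|\xi'|$ is bounded away from $0$, then*
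$$|\mathcal D\tilde g^{\log}_{-j}|\lesssim|\xi'|^{-a}\,\frac{e^{-c|\xi'|(x_n+y_n)}}{x_n+y_n}.$$

*Proof.* The last term of (3.1) satisfies 2 and 3 and can be disregarded. On the ray, $|d\lambda|=m\mu^{m-1}d\mu\le m\kappa^{m-1}d\kappa$. When $a>0$ and $b<\nu$, the integral of the right side of (3.3) is therefore at most
$$m\int_{\langle\xi'\rangle}^\infty\big(\kappa^{-a}+\langle\xi'\rangle^{\nu-a-b}\kappa^{b-\nu}\big)\frac{d\kappa}\kappa=m\Big(\frac1a+\frac1{\nu-b}\Big)\langle\xi'\rangle^{-a}.\tag{3.5}$$
A bound of the same form holds for $\tilde g_{-m-j}$, which is the difference of two consecutive remainders.

Take first $\mathcal D=x_n$, which is allowed for every $j\ge0$. Then (3.5) shows that $\tilde g^{\log}=\int_0^{e^{i\theta}\infty}\tilde g\,d\lambda$ and all the $\tilde g^{\log}_{-j}$, including the principal one, are well-defined functions in $L_2(x_n^2\,dx_n\,dy_n)$. Fubini's theorem and (3.1) give $x_nG^{\log_\theta}u=x_n\operatorname{OPG}(\tilde g^{\log})u$ for smooth compactly supported $u$. This identifies the operator.

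Any $\mathcal D$ commutes with these integrals in the sense of distributions on $\{x_n,y_n>0\}$, so (3.5) proves 2. Property 1 follows from (3.2) by the substitution $\lambda\mapsto t^m\lambda$.

For 3, use Leibniz' rule and the fact that $\zeta(t)$ and its derivatives are $O(t^K)$ on $\mathbb R_+$ for every $K\ge0$. We may thus increase $k$ and $l$ at will in 2, making $b=0$ and $a$ arbitrarily large.

For 4, integrate (3.4) to get
$$|\mathcal D\tilde g^{\log}_{-j}|\lesssim\int_{|\xi'|}^\infty\kappa^{-a}e^{-c\kappa(x_n+y_n)}\,d\kappa,$$
and use $\kappa^{-a}\le|\xi'|^{-a}$. $\square$

## 4. Sectorial projections

Let $\theta<\varphi<\theta+2\pi$ be two spectral cuts, and let $\Lambda$ be the sector $\theta<\arg\lambda<\varphi$. The contour $\Gamma$ comes in along $\ell_\varphi$, follows $c_0$ across $\Lambda$ and leaves along $\ell_\theta$. One defines
$$\Pi_{\theta,\varphi}(B)u=\tfrac i{2\pi}\int_\Gamma\lambda^{-1}BR_\lambda u\,d\lambda\quad(u\in D(B)),\qquad G_{\theta,\varphi}=\tfrac i{2\pi}\int_\Gamma G_\lambda\,d\lambda,\tag{4.1}$$
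and likewise $\Pi_{\theta,\varphi}(P)$. Since $\lambda^{-1}BR_\lambda=R_\lambda+\lambda^{-1}$, the three integrands are the families occurring in (2.7). All three integrals therefore converge in the operator norm from $L_2$ to $H^{-\varepsilon}$.

**Theorem 4.1.** *The identities (1.2) hold, and:*

1. *$G_{\theta,\varphi}=\frac i{2\pi}(G^{\log_\theta}-G^{\log_\varphi})$. It is bounded in $L_p(X)$ for $1<p<\infty$, and its symbol-kernel has properties 1–4 of Theorem 3.1.*

2. *$\Pi_{\theta,\varphi}(P)$ is a classical $\psi$do of order $0$. It has the transmission property when $m$ is even.*

3. *$\Pi_{\theta,\varphi}(B)$ is a bounded projection in $L_p(X)$ for $1<p<\infty$. It is the identity on the generalized eigenspaces for eigenvalues in $\Lambda$, and zero on the others.*

*Proof.* The function $\log_\theta\lambda-\log_\varphi\lambda$ equals $-2\pi i$ in $\Lambda$ and $0$ outside $\overline\Lambda$. Let $F_\lambda$ be any of the three integrands. Splitting both loops as in (2.6), we obtain
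$$\tfrac i{2\pi}\int_{\mathcal C_\theta}\log_\theta\lambda\,F_\lambda\,d\lambda-\tfrac i{2\pi}\int_{\mathcal C_\varphi}\log_\varphi\lambda\,F_\lambda\,d\lambda=\Big(\int_{\ell_\theta}-\int_{\ell_\varphi}+\int_{c_0\cap\Lambda}\Big)F_\lambda\,d\lambda=\int_\Gamma F_\lambda\,d\lambda.$$
Together with (2.7) and Theorems 2.3 and 3.1, this proves (1.2) and 1.

For 2 we argue as in [G3] and [GG]. Let $p_{m-j}$ and $q_{-m-j}$ be the terms in the symbols of $P$ and $Q_\lambda$. By [S1] and [O], the symbol of $\log_\theta P$ is, for $|\xi|\ge1$, the sum of $m\log|\xi|$ and a classical symbol of order $0$. Its expansion is $\sum_j\frac i{2\pi}\oint\log_\theta\lambda\;q_{-m-j}\,d\lambda$, with integration around the eigenvalues of $p_m$. The term $m\log|\xi|$ cancels in the difference of two logarithms. So $\Pi_{\theta,\varphi}(P)$ is classical of order $0$, with terms $\frac i{2\pi}\oint q_{-m-j}\,d\lambda$ taken around the eigenvalues in $\Lambda$.

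By the recursion defining the parametrix, $\partial_x^\beta\partial_\xi^\alpha q_{-m-j}$ is a linear combination of products of factors $(p_m-\lambda)^{-1}$ and $\partial_x^\gamma\partial_\xi^\delta p_{m-k}$, in which the numbers $k+|\delta|$ add up to $j+|\alpha|$. Let $m$ be even, and replace $\xi_n$ by $-\xi_n$ at $x_n=0$, $\xi'=0$. By the transmission condition for $P$, factors of the first kind are unchanged, and those of the second are multiplied by $(-1)^{k+|\delta|}$. Each product is thus multiplied by $(-1)^{j+|\alpha|}$. After integration in $\lambda$, this is the transmission condition of order $0$.

The boundedness in 3 follows from (1.2), 1 and 2. To see that $\Pi=\Pi_{\theta,\varphi}(B)$ is idempotent, put $Z=\frac i{2\pi}\int_\Gamma\lambda^{-1}R_\lambda\,d\lambda$. This bounded operator commutes with $B$, and $\Pi=ZB$ on $D(B)$. The usual product rule for resolvent integrals gives $Z^2=\frac i{2\pi}\int_\Gamma\lambda^{-2}R_\lambda\,d\lambda$. Since $\int_\Gamma\lambda^{-2}\,d\lambda=0$, we get, for $u$ in the dense subspace $D(B^2)$,
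$$\Pi^2u=Z^2B^2u=\tfrac i{2\pi}\int_\Gamma\lambda^{-2}(1+\lambda R_\lambda)Bu\,d\lambda=ZBu=\Pi u.$$
By continuity, $\Pi^2=\Pi$ in $L_2$, and hence in every $L_p$.

Finally, if $(B-z)^ku=0$, then
$$(R_\lambda+\lambda^{-1})u=\lambda^{-1}u-\sum_{0\le j<k}(\lambda-z)^{-j-1}(B-z)^ju.$$
This rational function is $O(|\lambda|^{-2})$. The residue theorem gives $\Pi u=u$ if $z\in\Lambda$, and $\Pi u=0$ otherwise. $\square$
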